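\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\EXP}{\mathbf{E}}
\tikzset{vtx/.style={circle,fill,inner sep=1.5pt}}

\title{The Random Edge Rule in Dimension Three:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kaibel, Mechtel, Sharir, and Ziegler proved that on simple $3$-polytopes
  with $n$ facets the simplex algorithm with the ``random edge'' rule needs,
  in the worst case and for large~$n$, between $1.3473\,n$ and $1.4943\,n$
  expected steps. Their upper bound takes $24$ cases. We give a proof with
  four short cases, which yields $1.49\,n$. We also derive their lower bound
  from a single recursive construction, which improves it to $1.3484\,n$.
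\end{abstract}


\section{Introduction}
\label{sec:intro}

The simplex algorithm minimizes a linear functional over a polytope by
walking downhill along its edges. Wherever several edges descend, a
\emph{pivot rule} has to decide. The \emph{random edge} rule decides by a
uniform random choice. Few rules are easier to state, but its running time is
hard to determine. It is quadratic on the Klee--Minty cubes (Balogh \&
Pemantle~\cite{BP07}) and superpolynomial on other linear programs (Friedmann,
Hansen \& Zwick~\cite{FHZ11}). For general upper bounds see G\"artner \&
Kaibel~\cite{GK07}.

In dimension three the running time is linear in the number of facets, and
the problem is to find the constant. Let $P\subset\R^3$ be a simple
$3$-polytope with $n(P)$ facets, and let $\varphi$ be a linear functional in
\emph{general position}, which means that it is injective on the vertices
of~$P$. Write $\EXP(v)$ for the expected number of random edge steps from the
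vertex~$v$ to the $\varphi$-minimal vertex. Kaibel, Mechtel, Sharir \&
Ziegler~\cite{KMSZ05} introduced the \emph{linearity coefficient}
\[
\Lambda(\RE)\ :=\ \limsup_{n\to\infty}\
  \max\Big\{\frac{\EXP(v)}{n}\ :\ P,\varphi,v\text{ as above},\ n(P)=n\Big\}.
\]
Their main theorem states that
\[
1.3473\ <\ \tfrac{1897}{1408}\ \le\ \Lambda(\RE)\ \le\ \tfrac{130}{87}\ <\ 1.4943 .
\]
The lower bound comes from a configuration found by enumeration. The upper
bound comes from an induction with $24$ cases, each of which contributes a
constraint to an auxiliary linear program. A preliminary version~\cite{KMSZ03}
has the same upper bound, by the same method. We know of no later
simplification or improvement.

In Section~\ref{sec:re} we prove the slightly stronger bounds
\[
1.3484\ <\ \tfrac{4833}{3584}\ \le\ \Lambda(\RE)\ \le\ 1.49 .
\]
The only results that we quote are Euler's formula and Balinski's theorem.

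The main simplification is in the upper bound. From~\cite{KMSZ05} we take the
idea of bounding $\EXP(v)$ inductively by a weighted count of vertices. There
the count runs over all vertices below~$v$, and the recursion for $\EXP(v)$ is
unwound in order of height. Most of the cases record how unrelated vertices
interleave in this order. We count only the vertices that can be
\emph{reached} from~$v$. This leaves us free to go directly to the first
vertex where two edges merge, and to ignore everything that does not lead to
it. If both branches of the walk lead to that vertex, then they do so along
two paths, and one formula covers all lengths of these paths. (Unreachable
vertices are already discarded in two subcases of~\cite{KMSZ05}, and
\cite{GK07} counts the skipped vertices among those reachable in a few steps.)

For the lower bound we keep the plan of~\cite{KMSZ05}, which is to repeat one
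configuration along a ``backbone.'' What we add is a recursive description of
that configuration. It shows at once that the configuration can be realized,
it gives the cost by a formula, and it leads to a better example.


\section{Basics}
\label{sec:basics}

Let $P$ and $\varphi$ be as above, with $n=n(P)$. We call $\varphi(u)$ the
height of~$u$ and direct all edges downwards. The only source is the highest
vertex~$v_{\max}$, and the only sink is the lowest vertex~$v_{\min}$. Every
other vertex is either a \emph{$1$-vertex}, with two incoming edges and one
outgoing edge, or a \emph{$2$-vertex}, with one incoming edge and two outgoing
edges. By Euler's formula there are $2n-4$ vertices and $3n-6$ edges. Counting
edges by their tails shows that there are $n-3$ vertices of each of the two
types.

The graph of a $3$-polytope is $3$-connected (Balinski~\cite{Bal61}). Thus
every nonempty proper set of vertices is joined to its complement by at least
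three edges.

Our examples are built from a tetrahedron by the following operation.

\begin{lemma}[Vertex cuts]\label{lem:cut}
  Any $1$-vertex or $2$-vertex $y$ can be cut off so that the polytope stays
  simple, gains one facet, and $\varphi$ stays in general position. This
  replaces $y$ by a triangle with one corner on each edge at~$y$.
  \begin{itemize}
  \item[\rm(i)] If $y$ is a $1$-vertex, then the lowest corner is on the
    outgoing edge, and we may choose which incoming edge carries the highest
    corner.
  \item[\rm(ii)] If $y$ is a $2$-vertex, then the highest corner is on the
    incoming edge, and we may choose which outgoing edge carries the lowest
    corner.
  \end{itemize}
\end{lemma}

\begin{proof}
  Pick a generic interior point on each of the three edges at~$y$. The plane
  through these points cuts from $P$ the tetrahedron that they span with~$y$,
  and this contains no other vertex of~$P$. Two of the three points lie on the
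  same side of~$y$ in height. Either of them becomes the middle corner if we
  pick it close enough to~$y$.
\end{proof}


\section{The Random Edge Rule}
\label{sec:re}

We use the flow model of~\cite{KMSZ05}. For a fixed starting vertex~$v$, let
$p(u)$ and $p(e)$ be the probabilities that the walk visits the vertex~$u$ and
the edge~$e$. A $1$-vertex passes its probability on to its outgoing edge, and
a $2$-vertex passes half of it to each outgoing edge. The walk makes one step
from each visited vertex except the last, so
$\EXP(v)=\sum_{u\ne v_{\min}}p(u)$.

\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
  For every $k\ge1$ there is an instance with $n=14k+3$ facets and a
  vertex~$v$ with $\EXP(v)=\frac{4833}{256}\,k$. Hence
  \[
  \Lambda(\RE)\ \ge\ \tfrac{4833}{3584}\ >\ 1.3484 .
  \]
\end{theorem}

\begin{proof}
A \emph{gadget} is a digraph that arises from a single $1$-vertex by
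successive cuts. It has one outgoing edge and two incoming edges, which we
label as its \emph{main} and its \emph{side} entrance. By
Lemma~\ref{lem:cut}, any $1$-vertex can be replaced by any gadget, with either
incoming edge as the main entrance. We record three numbers for a gadget: the
number $c$ of cuts, and the expected numbers $\alpha$ and $\beta$ of its
vertices that are visited by a walk which arrives through the main entrance
and through the side entrance, respectively.

For $t\ge0$, the \emph{frame} $F_t$ consists of the two paths
\[
s_0\to s_1\to\dots\to s_t\to m_{t+2},\qquad
s_0\to m_1\to\dots\to m_{t+2},
\]
and the edges $s_i\to m_i$ for $1\le i\le t$. The main entrance is at~$s_0$,
and the side entrance is at~$m_{t+1}$; see Figure~\ref{fig:frame}. The frame
$F_0$ is the triangle produced by one cut. We get $F_{t+1}$ from $F_t$ by
cutting off~$s_0$, with the lowest corner on the edge to~$m_1$. Thus $F_t$ is
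a gadget with $t+1$ cuts.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
  \node[vtx,label=below:{$s_0$}] (s0) at (0,0) {};
  \node[vtx,label=above:{$s_1$}] (s1) at (1,1) {};
  \node[vtx,label=above:{$s_2$}] (s2) at (2.5,1) {};
  \node[vtx,label=above:{$s_3$}] (s3) at (4,1) {};
  \node[vtx,label=above:{$s_4$}] (s4) at (5.5,1) {};
  \node[vtx,label=below:{$m_1$}] (m1) at (1.75,0) {};
  \node[vtx,label=below:{$m_2$}] (m2) at (3.25,0) {};
  \node[vtx,label=below:{$m_3$}] (m3) at (4.75,0) {};
  \node[vtx,label=below:{$m_4$}] (m4) at (6.25,0) {};
  \node[vtx,label=below right:{$m_5$}] (m5) at (7.75,0) {};
  \node[vtx,label=below:{$m_6$}] (m6) at (9.5,0) {};
  \foreach \x/\y in {s0/s1,s1/s2,s2/s3,s3/s4,s0/m1,m1/m2,m2/m3,m3/m4,%
    m4/m5,m5/m6,s1/m1,s2/m2,s3/m3,s4/m4}
    \draw[->] (\x) -- (\y);
  \draw[->] (s4) to[out=0,in=150] (m6);
  \draw[->] (-1,0) node[left] {main} -- (s0);
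  \draw[->] (7,-1) node[left] {side} -- (m5);
  \draw[->] (m6) -- (10.5,0);
\end{tikzpicture}
\caption{The frame $F_4$.}\label{fig:frame}
\end{figure}

Given gadgets $H_1,\dots,H_{t+2}$ with data $(c_i,\alpha_i,\beta_i)$, let
$F(H_1,\dots,H_{t+2})$ be the gadget obtained from $F_t$ by replacing each
$m_i$ by~$H_i$, with its main entrance on the path $s_0\to m_1\to\cdots$.
A walk from $s_0$ visits $s_i$ with probability~$2^{-i}$. For $i\le t$ it
therefore enters $H_i$ through the main entrance with probability $1-2^{-i}$,
and through the side entrance with probability~$2^{-i-1}$. With probability
$2^{-t-1}$ it goes from $s_t$ to the side entrance of~$H_{t+2}$. Otherwise it
enters both $H_{t+1}$ and $H_{t+2}$ through their main entrances. So the new
gadget has $c=t+1+\sum_i c_i$, $\ \beta=\beta_{t+1}+\alpha_{t+2}$, and
\[
\alpha\ =\ 2-\frac1{2^t}
 +\sum_{i=1}^t\Big(\big(1-\tfrac1{2^i}\big)\alpha_i+\frac{\beta_i}{2^{i+1}}\Big)
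 +\big(1-\tfrac1{2^{t+1}}\big)(\alpha_{t+1}+\alpha_{t+2})
 +\frac{\beta_{t+2}}{2^{t+1}} .
\]
Starting with a single vertex $G_0$, these formulas give
\[
\begin{array}{l|c|c|c}
 & c & \alpha & \beta\\ \hline
G_0                  & 0 & 1    & 1\\
G_1:=F(G_0,G_0)      & 1 & 5/2  & 2\\
G_2:=F(G_0,G_0,G_0)  & 2 & 4    & 2\\
G_3:=F(G_0,G_0,G_1)  & 3 & 43/8 & 7/2
\end{array}
\]
and for $G_4:=F(G_0,G_0,G_1,G_2,G_2,G_3)$ they give $c=13$ and
\[
\alpha\ =\ \tfrac{31}{16}
 +\big(\tfrac34+\tfrac78+\tfrac{37}{16}+\tfrac{61}{16}\big)
 +\tfrac{31}{32}\big(4+\tfrac{43}8\big)+\tfrac7{64}\ =\ \tfrac{4833}{256}.
\]

It remains to put $k$ copies of $G_4$ in series. The second lowest vertex of a
tetrahedron is a $1$-vertex. If we cut off the first vertex of a directed path
of $1$-vertices, then the two lower corners take its place, and the path gains
one $1$-vertex. After $k-1$ cuts we have a polytope with $k+3$ facets and a
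path of $k$ such vertices that leads to~$v_{\min}$. Replace each of them by
$G_4$, so that the path uses the main entrances. The result has $14k+3$
facets, and the walk from the vertex $s_0$ of the first copy has expected
length~$k\alpha$.
\end{proof}

The configuration of~\cite{KMSZ05} is $F(G_0,G_0,G_1,G_2,G_3)$, with $c=10$
and $\alpha=\frac{1897}{128}$. Thus $G_4$ differs from it by one more copy
of~$G_2$. The gadget $G_3$ and the backbone by successive cuts appear
in~\cite{KMSZ03}.

\subsection{Upper Bounds}

\begin{theorem}\label{thm:upper}
  On a simple $3$-polytope with $n$ facets, every vertex $v$ satisfies
  $\EXP(v)\le1.49\,n$. Hence
  \[
  \Lambda(\RE)\ \le\ 1.49\ <\ \tfrac{130}{87}.
  \]
\end{theorem}

\begin{proof}
Give weight $1.02$ to each $1$-vertex, weight $0.47$ to each $2$-vertex, and
weight $3$ to~$v_{\min}$. Write $w(\cdot)$ for the weight of a vertex or a set
of vertices. Let $R(v)$ be the set of vertices that can be reached from~$v$ by
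a directed path, including~$v$ itself. We claim that
\begin{equation}\label{eq:claim}
  \EXP(v)\ \le\ w(R(v))\qquad\text{for all }v\ne v_{\max}.
\end{equation}
The right-hand side is at most $1.49(n-3)+3$, and starting at $v_{\max}$ costs
one more step. So \eqref{eq:claim} implies the theorem.

Suppose that \eqref{eq:claim} fails, and let $v$ be the lowest counterexample.
All probabilities refer to the walk from~$v$. Put $R:=R(v)$. We have
$|R|-1\ge\EXP(v)>0.47(|R|-1)+3$, and so $|R|\ge7$.

Call a set $S\subseteq R\setminus\{v_{\min}\}$ \emph{initial} if it
contains~$v$ and no edge leads from $R\setminus S$ into~$S$. The edges that
leave $S$ are its \emph{exits}; the walk uses exactly one of them. The
\emph{excess} of~$S$ is
\[
X(S)\ :=\ \sum_{u\in S}\big(p(u)-w(u)\big).
\]
For an exit $e$ with head~$h_e$, let $M_e$ be the set of vertices in
$R\setminus S$ that cannot be reached from~$h_e$. Since $h_e$ is lower
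than~$v$, it satisfies~\eqref{eq:claim}, that is,
$\EXP(h_e)\le w(R)-w(S)-w(M_e)$. We substitute this into
\[
w(R)\ <\ \EXP(v)\ =\ \sum_{u\in S}p(u)+\sum_{\text{exits }e}p(e)\,\EXP(h_e)
\]
and find that every initial set satisfies
\begin{equation}\label{eq:excess}
  X(S)\ >\ \sum_{\text{exits }e}p(e)\,w(M_e)\ \ge\ 0 .
\end{equation}
One special case will be used three times. Let $|S|\le5$, and let $z$ be the
highest vertex of $R\setminus S$. Then $z\ne v_{\min}$, so at most two exits
end at~$z$. Their probabilities add up to~$p(z)$, and $z\in M_e$ for every
other exit~$e$. Hence
\begin{equation}\label{eq:next}
  X(S)\ >\ 0.47\,\big(1-p(z)\big).
\end{equation}
We now find an initial set that violates \eqref{eq:excess} or~\eqref{eq:next}.

Since $X(\{v\})>0$, the vertex $v$ is a $2$-vertex. If there are a $2$-vertex
$x$ and a $1$-vertex~$y$ with edges $v\to x\to y$ and $v\to y$, let $B$ be the
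\emph{triangle} $\{v,x,y\}$; see Figure~\ref{fig:sets}. Otherwise let
$B:=\{v\}$. In both cases $B$ is initial, has one incoming edge, and has two
exits. Their probabilities are $q$ and $1-q$, where
\[
\begin{array}{lll}
q=\tfrac12, & X(B)=1-0.47=0.53 & \text{if }B=\{v\},\\[3pt]
q=\tfrac34, & X(B)=1+\tfrac12+\tfrac34-2\cdot0.47-1.02=0.29
            & \text{if $B$ is a triangle.}
\end{array}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.85]
\begin{scope}
  \node[vtx,label=below:{$v$}] (v) at (0,0) {};
  \node[vtx,label=above:{$x$}] (x) at (0.9,1.2) {};
  \node[vtx,label=below:{$y$}] (y) at (1.8,0) {};
  \draw[->] (-0.6,0) -- (v);
  \draw[->] (v) -- (x); \draw[->] (x) -- (y); \draw[->] (v) -- (y);
  \draw[->] (x) -- (2.6,1.2) node[right] {$\frac14$};
  \draw[->] (y) -- (2.6,0) node[right] {$\frac34$};
\end{scope}
\begin{scope}[xshift=5cm]
  \node[vtx,label=below:{$v$}] (v) at (0,0.6) {};
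  \node[vtx] (a) at (0.9,1.4) {};
  \node[vtx] (b) at (0.9,-0.2) {};
  \node[vtx,label=above:{$u$}] (u) at (1.8,0.6) {};
  \draw[->] (-0.6,0.6) -- (v);
  \draw[->] (v) -- (a); \draw[->] (v) -- (b);
  \draw[->] (a) -- (u); \draw[->] (b) -- (u);
  \draw[->] (a) -- (2.6,1.4) node[right] {$\frac14$};
  \draw[->] (u) -- (2.6,0.6) node[right] {$\frac12$};
  \draw[->] (b) -- (2.6,-0.2) node[right] {$\frac14$};
\end{scope}
\begin{scope}[xshift=10cm]
  \node[vtx,label=below:{$v$}] (v) at (0,0) {};
  \node[vtx,label=above:{$x$}] (x) at (0.9,1.2) {};
  \node[vtx,label=below:{$y$}] (y) at (1.8,0) {};
  \node[vtx] (a) at (2.7,0) {};
  \node[vtx,label=above:{$u$}] (u) at (3.6,1.2) {};
  \draw[->] (-0.6,0) -- (v);
  \draw[->] (v) -- (x); \draw[->] (x) -- (y); \draw[->] (v) -- (y);
  \draw[->] (y) -- (a); \draw[->] (x) -- (u); \draw[->] (a) -- (u);
  \draw[->] (u) -- (4.4,1.2) node[right] {$\frac58$};
  \draw[->] (a) -- (4.4,0) node[right] {$\frac38$};
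\end{scope}
\end{tikzpicture}
\caption{The triangle $B$, and the sets $S$ that remain in Cases 2.a and 2.b.
  The exits are labelled with their probabilities.}\label{fig:sets}
\end{figure}

The set $R\setminus B$ contains a $1$-vertex, because its second lowest vertex
has no lower neighbor except~$v_{\min}$. Let $u$ be the \emph{highest}
$1$-vertex in $R\setminus B$. Let $Z$ be the set of the other vertices in
$R\setminus B$ from which $u$ can be reached. These are higher than~$u$, so
they are $2$-vertices. The set
\[
S\ :=\ B\cup Z\cup\{u\}
\]
is initial. The vertex $u$ can be reached through one exit of $B$, or through
both.

\paragraph{Case 1:} $u$ can be reached through only one exit of $B$.\\
Let $f$ be the other exit. Then $p(f)\ge1-q$ and $Z\cup\{u\}\subseteq M_f$.

\paragraph{Case 1.a:} $Z\ne\emptyset$.\\
Here $w(M_f)\ge1.49$, so \eqref{eq:excess} for the set $B$ gives
$X(B)>1.49(1-q)$. This reads $0.53>0.745$ or $0.29>0.3725$, and both are
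false.

\paragraph{Case 1.b:} $Z=\emptyset$.\\
Here $X(S)\le X(B)+q-1.02\le0.02$, and $S$ again has two exits, with
probabilities $q$ and~$1-q$. Now \eqref{eq:next} forces $p(z)>\frac34$, so
both exits end at~$z$. Thus $z$ is a $1$-vertex, and the initial set
$S\cup\{z\}$ has excess at most $0.02+1-1.02=0$. This
contradicts~\eqref{eq:excess}.

\paragraph{Case 2:} $u$ can be reached through both exits of $B$.\\
Take a path to $u$ through each exit. A $2$-vertex has only one incoming edge,
so the two paths do not meet before~$u$. Together they contain all edges that
enter $u$ or one of their inner vertices. Hence $Z$ consists of these inner
vertices, say $i$ after the exit with probability~$q$, and $j$ after the other
one. The probability is halved at each of them, and therefore $X(S)$ equals
\[
X_{ij}\ :=\ X(B)+q\,(2-2^{-i})+(1-q)(2-2^{-j})-0.47\,(i+j)-1.02 .
\]
Raising $i$ or $j$ by one changes this by at most $\frac38-0.47$, so
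\emph{$X_{ij}$ decreases in both $i$ and~$j$}. By~\eqref{eq:excess} it must be
positive. Also $(i,j)\ne(0,0)$, since otherwise only two edges would join $S$
to its complement.

\paragraph{Case 2.a:} $B=\{v\}$.\\
We have $i+j\ne1$, since otherwise we would have chosen a triangle for~$B$.
As $X_{20}=X_{02}=-0.055$, only $i=j=1$ remains, with $X(S)=0.07$. The exits
of $S$ have probabilities $\frac12,\frac14,\frac14$, so $p(z)\le\frac34$. Then
\eqref{eq:next} gives $0.07>0.1175$, which is false.

\paragraph{Case 2.b:} $B$ is a triangle.\\
As $X_{01}=-0.075$ and $X_{20}=-0.1075$, only $(i,j)=(1,0)$ remains, with
$X(S)=0.175$. The exits of $S$ have probabilities $\frac58$ and~$\frac38$.
They do not both end at~$z$, since otherwise only two edges would join
$S\cup\{z\}$ to its complement. So $p(z)\le\frac58$, and \eqref{eq:next} gives
$0.175>0.17625$, which is false.

\medskip
Every case has led to a contradiction, and \eqref{eq:claim} is proved.
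\end{proof}

\medskip
\noindent{\bf Discussion.}
(1) Like the proof in~\cite{KMSZ05}, the proof of Theorem~\ref{thm:upper} does
not need planarity. It applies to every acyclic orientation, with one source
and one sink, of a $3$-edge-connected cubic graph on $2n-4$ vertices. Any
topological order can serve as the height.

(2) The weights can be read off from the two tightest cases. With weight $a$
for the $1$-vertices and $b$ for the $2$-vertices, Case~1.b needs
$3a+2b\ge4$, and Case~2.b needs $16a+27b\ge29$. Both hold with equality at
$(a,b)=(\frac{50}{49},\frac{23}{49})$, and together they imply
$a+b\ge\frac{73}{49}>1.4897$. So little was lost by rounding to
$(1.02,\,0.47)$.

(3) The exact value of $\Lambda(\RE)$ remains open. We have no reason to
believe that either of our bounds is sharp.


\end{document}
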